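# Beyond the consecutive pattern poset: a local sphere theorem, ordered alphabets, and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagan and Willenbring proved that every open interval of the consecutive pattern poset is contractible or a homotopy sphere, and that its Möbius function obeys the same recursion as that of factor order. We prove a stronger sphere theorem for all posets satisfying one condition on cover relations. We extend the Möbius recursion to words over an arbitrary partially ordered alphabet. We then show that the sphere theorem holds for such words only if the alphabet is an antichain: over any other alphabet, the double suspension of every finite simplicial complex occurs as an interval, up to homotopy. We also prove three further results on permutations.

## 1. Introduction

All posets have finite principal ideals ${\downarrow}x=\{z:z\le x\}$. We identify a finite poset with its order complex and write $\Delta(u,w)$ for the complex of the open interval $(u,w)$. The empty complex is the sphere $S^{-1}$, and $\mu(u,w)=\tilde\chi(\Delta(u,w))$ for $u<w$.

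In the *consecutive pattern poset*, $\sigma\le\tau$ if some adjacent entries of the permutation $\tau$ are in the same relative order as $\sigma$. For a poset $P$, *generalized factor order* $P^*$ consists of the words over $P$, with $u\le w$ if $u$ is letterwise below some block of $|u|$ adjacent letters of $w$. When $P$ is an antichain, this is ordinary *factor order*.

### Previously known results

Let $i(w)$ be $w$ with both end letters removed, and let $x(w)$ be its longest proper prefix that is also a suffix. For $|w|-|u|>2$,

$$\mu(u,w)=\mathbf 1[x(w)\not\le i(w)]\;\mu(u,x(w)).\tag{1}$$

Björner [B1] proved (1) for factor order and showed that its intervals are contractible or homotopy spheres. Bernini, Ferrari and Steingrímsson [BFS] proved (1) for consecutive patterns. Sagan and Willenbring [SW] proved both statements for consecutive patterns and for an interpolating family of posets $P_k$.

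The strongest further results known to me are the following.

- Willenbring [Wi] found a recursion for the Möbius function of $P^*$ when $P$ is a rooted forest. McNamara and Sagan [MS] treated arbitrary $P$ for subword order, in which the letters need not be adjacent.
- Smith [S], using a formula of Walker [Wa], gave a recursion for general pattern posets. Its coefficients are Möbius numbers of auxiliary posets of embeddings.
- Elizalde and McNamara [EM] classified the disconnected and the shellable consecutive pattern intervals. They also proved that, for fixed $\sigma$, the proportion $p_n(\sigma)$ of $\tau\in S_n$ with $\mu(\sigma,\tau)\ne0$ tends to $0$.
- Bernini and Ferrari [BF] studied the *quasi-consecutive* poset, in which the first entry of an occurrence need not be adjacent to the second. They computed $\mu(\sigma,\tau)$ when $\sigma$ occurs once in $\tau$, and suggested that $\mu$ is unbounded.

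### New results

For an element $w$ of a poset, put $I_1=\{z:z<w\}$, and let $A_j$ be the set of maximal elements of $I_j$. If $A_j$ consists of exactly two elements $a,b$, put $I_{j+1}={\downarrow}a\cap{\downarrow}b$. Otherwise put $I_{j+1}=\varnothing$.

**Theorem A.** Let $Q$ be a poset, not necessarily graded, such that

$$ {\downarrow}x\setminus{\downarrow}y\ \text{ is a chain whenever $x$ covers $y$.}\tag{$*$}$$

Then the following hold for every $w\in Q$.

1. Every $A_j$ has at most two elements.
2. If $u\in A_j$, then $\Delta(u,w)$ deformation retracts onto $A_1\cup\dots\cup A_{j-1}$, which is a $(j-2)$-sphere, and $\mu(u,w)=(-1)^j$. For every other $u<w$, the complex $\Delta(u,w)$ is contractible.
3. For every up-set $F\subseteq Q$, the poset $\{z\in F:z<w\}$ is contractible or a homotopy sphere.

Condition $(*)$ holds for factor order, consecutive patterns and every $P_k$. It also holds for all their quotients by automorphism groups, such as permutations up to reversal and complement. In such quotients, (1) can fail. Part 3 strengthens the theorem of [SW] even for permutations: it applies to the patterns below $\tau$ that contain at least one member of an arbitrary given set.

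For words $z,w$ over $P$, let $T(z,w)$ be the set of *offsets* $t\in\{0,\dots,|w|-|z|\}$ such that $z_j\le w_{j+t}$ for all $j$. Let $\hat P$ be $P$ with a new least element $\hat0$. For $B\subseteq P$ and $x\in P$, put

$$\nu(B,x)=\sum_{y\le x,\ y\ge b\ \forall b\in B}\mu_P(y,x).$$

**Theorem B.** For every poset $P$ and all $u\le w$ in $P^*$,

$$\mu(u,w)=\sum_\eta\prod_j\mu_{\hat P}(\eta_j,w_j)+\sum_{u\le z\le w,\ |z|<|w|}\mu(u,z)\,\kappa(z,w).$$

Here $\eta$ runs over those entries of the list $u,\ \hat0u,\ u\hat0,\ \hat0u\hat0$ that have length $|w|$. With $d=|w|-|z|$,

$$\kappa(z,w)=\sum_{\{0,d\}\subseteq I\subseteq T(z,w)}(-1)^{|I|}\prod_j\nu\big(\{z_{j-t}:t\in I\},\,w_j\big),$$

where out-of-range letters $z_{j-t}$ are omitted.

This recursion has the same general shape as those of Walker and Smith. What is new is the evaluation of all coefficients in terms of $\mu_P$, with no forest hypothesis. We derive it from an identity that also contains (1).

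**Theorem C.** Let $P$ be any poset that is not an antichain. Let $K$ be a nonempty simplicial complex with $k$ vertices and $q$ facets. One can construct in polynomial time words $u<w$ in $P^*$, of length $O(kq)$, such that

$$\Delta(u,w)\simeq\Sigma^2K,$$

where $\Sigma$ denotes suspension. Consequently, the following are equivalent for a poset $P$:

- $P$ is an antichain;
- all open intervals of $P^*$ are contractible or homotopy spheres;
- all open intervals of $P^*$ have torsion-free homology;
- the Möbius function of $P^*$ is bounded.

For every fixed $P$ that is not an antichain, computing the Möbius function of $P^*$ is #P-hard.

Thus neither Theorem B nor Willenbring's formula can be replaced by a polynomial-time rule unless $\mathrm{FP}=\#\mathrm P$.

**Theorem D.**

1. For every permutation $\sigma$ there is $c_\sigma>0$ such that
$$\sum_{n\le N}p_n(\sigma)=c_\sigma\log^*N+O_\sigma(1),$$
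where $\log^*$ is the iterated logarithm. If $\sigma$ is not monotone, then $c_\sigma=4/|\sigma|!$.
2. The Möbius function of the quasi-consecutive poset is unbounded.
3. Some consecutive pattern interval is isomorphic to no factor order interval, and vice versa.

Part 1 gives the average rate in the Elizalde–McNamara theorem. Part 2 confirms the suggestion of Bernini and Ferrari. Part 3 answers both halves of the question in [SW, §3].

### Standard tools

We use four facts about finite posets and complexes [B2, §10].

- **(T1)** If $\rho$ is an order-preserving idempotent self-map of a poset with $\rho(z)\ge z$ for all $z$, then the poset deformation retracts onto the image of $\rho$.
- **(T2)** (Quillen.) An order-preserving or order-reversing map $f:Q\to Q'$ is a homotopy equivalence if $\{x:f(x)\ge y\}$ is contractible for every $y\in Q'$.
- **(T3)** A complex covered by nonempty simplices is homotopy equivalent to the nerve of that cover.
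- **(T4)** A union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection.

## 2. The local sphere theorem

Retracting an interval onto a small subposet is in the spirit of Björner's removal of irreducible elements [B1]. Here one retraction works for all intervals with top element $w$.

**Lemma 1.** Assume $(*)$. Let $J\subsetneq{\downarrow}a$ be a nonempty order ideal such that ${\downarrow}a\setminus J$ is a chain. Then $J$ has a maximal element $b$ such that $J\setminus{\downarrow}b$ is a chain.

*Proof.* Put $C={\downarrow}a\setminus J$. Each maximal element of $J$ is covered by an element of $C$, namely the next element of a saturated chain from it to $a$. Let $c$ be the largest element of $C$ that covers a maximal element of $J$, and let $b$ be such a maximal element. Since $C$ is a chain, all maximal elements of $J$ lie below $c$. Hence $J\setminus{\downarrow}b\subseteq{\downarrow}c\setminus{\downarrow}b$, which is a chain by $(*)$. ∎

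**Proof of Theorem A.** We show by induction that every nonempty $I_j$ satisfies the hypothesis of Lemma 1 for some $a$. For $I_1$, take $a=w$.

Given this for $I_j$, the lemma provides $b\in A_j$ with $I_j\setminus{\downarrow}b$ a chain. So $A_j$ has at most one other element $a'$. If $a'$ exists, then $a'\notin I_{j+1}$, and

$${\downarrow}a'\setminus I_{j+1}={\downarrow}a'\setminus{\downarrow}b\subseteq I_j\setminus{\downarrow}b$$

is a chain. This completes the induction and proves part 1.

The ideals $I_j$ decrease strictly until they are empty. For $j'>j$, every element of $A_{j'}$ is below every element of $A_j$. For $z\in I_j\setminus I_{j+1}$, exactly one element of $A_j$ is $\ge z$. Call it $\rho(z)$. Then $\rho:I_1\to I_1$ is idempotent, has image $\bigcup_jA_j$, and satisfies $\rho(z)\ge z$.

The map $\rho$ is order preserving. Indeed, let $z\le z'$ with $z'\in I_j\setminus I_{j+1}$. If $z\in I_{j+1}$, then $\rho(z)<\rho(z')$. Otherwise $\rho(z)=\rho(z')$.

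For an up-set $F$, the map $\rho$ sends $F\cap I_1$ into itself. By (T1), $F\cap I_1$ deformation retracts onto the join of the discrete sets $F\cap A_j$. This join is a cone if one of these sets is a single point, and is a sphere otherwise. This proves part 3.

Now take $F=\{z:z>u\}$. If $u\in A_j$, the retract is the join of the two-point sets $A_1,\dots,A_{j-1}$. If $u$ lies in no $A_j$, then $\rho(u)$ is the least element of the retract, which is therefore contractible. This proves part 2. ∎

**Proposition 2.**

(a) Suppose that every element covers at most two elements. Suppose also that any two distinct elements with a common upper cover either have a common lower cover or are both minimal. Then $(*)$ holds.

(b) If $Q$ satisfies $(*)$ and $G$ is a group of automorphisms of $Q$, then the orbit poset $Q/G$ satisfies $(*)$.

*Proof.* (a) Let $x$ cover $y$, and induct on $|{\downarrow}x|$. If $x$ has no other lower cover, then ${\downarrow}x\setminus{\downarrow}y=\{x\}$. Otherwise let $z$ be the other lower cover. If $z$ is minimal, the difference is the chain $\{z,x\}$. If not, $y$ and $z$ cover a common element $c$. The difference then lies in $\{x\}\cup({\downarrow}z\setminus{\downarrow}c)$, which is a chain by induction.

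(b) Orbits are ordered by $Gy\le Gx$ if $gy\le x$ for some $g\in G$. This is a partial order, because $y<x$ implies $|{\downarrow}y|<|{\downarrow}x|$. If $Gx$ covers $Gy$, choose representatives with $y<x$. Then $x$ covers $y$, and ${\downarrow}Gx\setminus{\downarrow}Gy$ lies in the image of the chain ${\downarrow}x\setminus{\downarrow}y$. ∎

Part (a) applies to factor order, consecutive patterns and $P_k$. In each, the lower covers of $w$ arise by deleting an end letter, and when $|w|\ge2$ both cover the interior of $w$. (For permutations, we adjoin the empty permutation.)

**Examples.** For the permutation $213546$, the sets $A_j$ are

$$\{21354,12435\},\quad\{1243,213\},\quad\{12,21\},\quad\{1\}.$$

Thus $\Delta(1,213546)\simeq S^2$.

For words up to reversal and $w=abcdba$, the sets $A_j$ are

$$\{abcdb,bcdba\},\quad\{bcdb,ab\},\quad\{b\}.$$

Thus $\mu(a,w)=0$, whereas (1) would give $\mu(a,ab)=-1$.

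## 3. The Möbius function over any ordered alphabet

A *tower* is a sequence of disjoint posets $(X_n,\preceq)$, $n\ge0$, with order-preserving maps $L,R:X_n\to X_{n-1}$ such that $LR=RL$. For $z\in X_{n-d}$ and $v\in X_n$ with $d\ge0$, put

$$T(z,v)=\{t\in\{0,\dots,d\}:z\preceq L^tR^{d-t}v\}.$$

Declaring $z\le v$ when $T(z,v)\ne\varnothing$ partially orders $\bigcup_n X_n$. Extending the terminology of [EM], say that $z$ *straddles* $v$ if $d\ge1$ and $T(z,v)=\{0,d\}$.

Let $\mu_0$ be the Möbius function of $\preceq$, and put

$$D(u,v)=\mathbf 1[u=v]-\mathbf 1[u=Lv]-\mathbf 1[u=Rv]+\mathbf 1[u=LRv],$$

omitting undefined terms.

**Theorem 3.** In every tower,

$$\mu(u,w)=\sum_{v\preceq w}\mu_0(v,w)\Big(D(u,v)+\sum_{z\text{ straddles }v}\mu(u,z)\Big).$$

*Proof.* Work in the incidence algebra of $\le$. Let $\zeta$, $\zeta_0$ and $\Theta$ be the indicator functions of $\le$, of $\preceq$ and of straddling. We have

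$$(\zeta D)(z,v)=\mathbf 1[z\le v]-\mathbf 1[z\le Lv]-\mathbf 1[z\le Rv]+\mathbf 1[z\le LRv].$$

For $d=0$ this equals $\zeta_0(z,v)$. For $d\ge1$, the four conditions say respectively that $T(z,v)$ is not contained in $\varnothing$, $\{0\}$, $\{d\}$ and $\{0,d\}$. The alternating sum is therefore $-1$ if $T(z,v)=\{0,d\}$, and $0$ otherwise.

Hence $\zeta D=\zeta_0-\Theta$. Multiplying by $\mu$ on the left and by $\mu_0$ on the right gives

$$\mu=D\mu_0+\mu\,\Theta\mu_0,\tag{2}$$

which is the claim. ∎

Factor order, consecutive patterns and $P_k$ are towers whose levels are antichains, with $L$ and $R$ deleting the first and last letters. For these, only $v=w$ contributes. Write $x(w)=L^dw=R^dw$. Any shorter common prefix and suffix also occurs at the intermediate offset $d$, so it does not straddle $w$. The element $x(w)$ straddles $w$ exactly when $x(w)\not\le i(w)$. Since $D(u,w)=0$ for $|w|-|u|>2$, we recover (1).

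**Proof of Theorem B.** Take $X_n=P^n$ with the product order, so that $\mu_0(v,w)=\prod_j\mu_P(v_j,w_j)$. We have

$$-\sum_{y\in P,\ y\le x}\mu_P(y,x)=\mu_{\hat P}(\hat0,x).$$

Summing over the free end letters of $v$ therefore turns the four terms of $(D\mu_0)(u,w)$ into the four terms indexed by $\eta$.

For $d=|w|-|z|\ge1$ and $v\preceq w$, inclusion–exclusion gives

$$\Theta(z,v)=\sum_{\{0,d\}\subseteq I\subseteq T(z,v)}(-1)^{|I|},$$

and $T(z,v)\subseteq T(z,w)$. The condition $I\subseteq T(z,v)$ says, separately for each $j$, that $v_j$ is an upper bound of $\{z_{j-t}:t\in I\}$. For fixed $I$, the sum of $\mu_0(v,w)$ over these $v$ thus factors as the stated product of values of $\nu$. So $(\Theta\mu_0)(z,w)=\kappa(z,w)$, and (2) finishes the proof. ∎

For example, over $P=\{1<2\}$ the formula gives $\mu(121,1221)=1+1+1=3$. The three terms come from $\eta=\hat0121$, $\eta=121\hat0$ and $z=121$. Indeed, this open interval is the antichain $\{122,221,1121,1211\}$.

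## 4. Universality: proof of Theorem C

Since $P$ is not an antichain, it has a minimal element, written $0$, that is covered by some element, written $1$. A word in these two letters is *binary*. Its *support* is the set of positions carrying $1$.

In this section, positions start at $0$. For integers $a,b$, the symbol $[a,b]$ denotes an interval of integers, and $+$ between sets denotes the sumset.

### Step 1: the construction

Label the vertices of $K$ by $Y=\{2,6,10,\dots,4k-2\}$, and let $F_1,\dots,F_q\subseteq Y$ be the facets. Put

$$d=8k+1,\qquad T=\{0,d\}\cup(d-Y).$$

Every nonzero element of $T$ is odd and exceeds $d/2$, and $d/2>\max Y$. Define

$$\begin{aligned}
U_0&=T\cup[d,2d]\cup\{x\in[2d,3d]:x\text{ odd}\},\\
W_0&=T\cup[d,3d]\cup\{x\in[3d,4d]:x\text{ even}\},\\
U_i&=[1,d-1]\setminus F_i,\qquad W_i=[1,2d-1]\setminus F_i\qquad(1\le i\le q).
\end{aligned}$$

Put $b_i=(6i+1)d$, and let

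$$U=\bigcup_{i=0}^q(b_i+U_i),\qquad W=\bigcup_{i=0}^q(b_i+W_i).$$

Different blocks $b_i+W_i$ are at distance at least $2d$.

**Lemma 4.**

(a) $U=W\cap(W-d)$.

(b) $U+T\subseteq W$.

(c) For $J\subseteq Y$, we have $U+(\{0,d\}\cup(d-J))=W$ if and only if $J\notin K$.

*Proof.* Because of the spacing, we can work block by block. Part (a) follows directly from the definitions, since $d$ is odd.

For (b), the shift $t=0$ is covered by (a). Let $t\in T$ be nonzero and let $x\in U_0$.

- If $x=0$, then $x+t\in T$.
- If $0<x\le2d$, then $x>d/2$, so $x+t\in[d,3d]$.
- If $x>2d$, then $x+t$ is even and lies in $[2d,4d]$.

In each case $x+t\in W_0$. For $i\ge1$ and $x\in U_i$, we have $\max Y<x+t\le2d-1$, so $x+t\in W_i$.

For (c), note first that $U_0+\{0,d\}=W_0$. For $i\ge1$,

$$W_i\setminus(U_i+\{0,d\})=\{d\}\cup(d+F_i).$$

Let $y\in Y$. The translate $U_i+(d-y)$ contains $d$ exactly when $y\notin F_i$. It contains $d+f$ for every $f\in F_i$, because $f+y$ is a positive multiple of $4$ less than $d$, and so lies in $U_i$.

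Thus block $i$ is covered exactly when $J\not\subseteq F_i$. All blocks are covered exactly when $J$ lies in no facet. ∎

Let $n=6(q+1)d+1$. Let $w$ be the binary word of length $n$ with support $W$, and let $u$ be the binary word of length $n-d$ with support $U$. The first $d$ and last $d$ letters of $w$ are $0$.

We have $b_0=\min W\in U$ and

$$W\cap[b_0,b_0+d]=b_0+T.\tag{3}$$

Together with Lemma 4(b), this gives $T(u,w)=T$.

Every $v$ with $u\le v\le w$ is binary. To see this, fix occurrences of $u$ in $v$ and of $v$ in $w$. A letter of $v$ inside the occurrence of $u$ lies between $0$ and $1$, and $1$ covers $0$. Any other letter of $v$ lies below one of the first $d$ or last $d$ letters of $w$, so it equals the minimal element $0$.

### Step 2: reduction to a union of simplices

Take two new symbols $\ell,r$. For $A\subseteq W\cup\{\ell,r\}$, form $w^A$ from $w$ as follows:

- change the letters at the positions in $A\cap W$ to $0$;
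- delete the first letter if $\ell\in A$;
- delete the last letter if $r\in A$.

The map $A\mapsto w^A$ reverses order. For $u\le v\le w$, define the simplicial complex

$$\Gamma(v)=\{A:v\le w^A\}.$$

Let $V$ be the support of $v$ and put $e=n-|v|$. Then $\Gamma(v)$ is the union, over $t\in T(v,w)$, of the simplices

$$G_t=\big(W\setminus(V+t)\big)\cup\{\ell\text{ if }t>0\}\cup\{r\text{ if }t<e\}.\tag{4}$$

**Lemma 5.** If $u<v<w$, then $\Gamma(v)$ is a cone.

*Proof.* Suppose the simplices (4) have no common vertex. Then $0,e\in T(v,w)$ and $V+T(v,w)=W$. In particular,

$$V\subseteq W\quad\text{and}\quad V+e\subseteq W.$$

If $e=0$ then $v=w$, so $0<e\le d$.

Write $b_0=x+t$ with $x\in V$ and $t\in T(v,w)$. Since $b_0=\min W$, we get $x=b_0$. Hence $b_0+e\in W$. By (3), $e\in T$, so $e$ is odd.

Now let $\beta=b_0+4d\in W$, and write $\beta=x+t$ in the same way. Then

$$x+e\in W\cap[\beta,\beta+d]=\{\beta\}.$$

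So $\beta-e=x\in W$, and $4d-e$ is an odd element of $W_0\cap[3d,4d]$. The only such element is $3d$. Therefore $e=d$.

Lemma 4(a) now gives $V\subseteq U$. Since $|v|=|u|$, this means $v\le u$, a contradiction. ∎

Since $d>2$, the map $A\mapsto w^A$ sends the nonempty faces of $\Gamma(u)$ into the open interval $(u,w)$. The faces with image $\ge v$ are exactly the nonempty faces of $\Gamma(v)$. By Lemma 5 and (T2),

$$\Delta(u,w)\simeq\Gamma(u).$$

### Step 3: the nerve

By (T3), $\Gamma(u)$ is homotopy equivalent to the nerve $\mathcal N$ of the simplices $G_t$, $t\in T$. By (4), a set $I\subseteq T$ is a nonface of $\mathcal N$ exactly when $0,d\in I$ and $U+I=W$. By Lemma 4(c), this means that $I=\{0,d\}\cup(d-J)$ with $J\notin K$.

Identify $d-Y$ with $Y$. Let $E$ be the edge on $\{0,d\}$ and let $2^Y$ be the full simplex on $Y$. Writing $*$ for the join, we obtain

$$\mathcal N=(\partial E*2^Y)\cup(E*K).$$

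Both pieces are cones, and their intersection is $\partial E*K=\Sigma K$. By (T4),

$$\Delta(u,w)\simeq\mathcal N\simeq\Sigma^2K.$$

### Step 4: consequences

We have $\mu(u,w)=\tilde\chi(K)$. Taking $K$ to be many isolated points makes $\mu$ arbitrarily large. Taking $K$ to triangulate the real projective plane gives torsion. Together with Theorem A for antichains, this proves the stated equivalences.

Roune and Sáenz-de-Cabezón [RS, Theorem 1] proved that computing $\tilde\chi(K)$ from the vertices and facets of $K$ is #P-hard. Our construction is a polynomial-time reduction from that problem. ∎

## 5. Permutations: proof of Theorem D

We use the following fact [BFS, SW]: deleting the first or the last entry of a permutation gives the same pattern exactly when the permutation is monotone.

### 5.1. How often an interval is a sphere

Let $\xi_1,\xi_2,\dots$ be independent and uniform on the real interval $[0,1]$. Let $\tau_n$ be the pattern of the first $n$ of them, so $\tau_n$ is uniform in $S_n$.

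For $k\ge1$, let $r(k)$ be the least $n>k$ such that $\tau_k$ is a suffix of $\tau_n$. It is almost surely finite. The function $r$ is strictly increasing, because a recurrence of $\tau_{k+1}$ gives a recurrence of $\tau_k$ ending one step earlier. Moreover, $\tau_k$ straddles $\tau_n$ exactly when $r(k)=n$.

Put $m=|\sigma|$ and $f(n)=\mu(\sigma,\tau_n)$. Theorem 3 gives

$$f(n)=D(\sigma,\tau_n)+\sum_{k:\,r(k)=n}f(k).$$

Let $\varepsilon_t$ be the indicator of the event that $\sigma$ occurs at offset $t$. The first term equals $\varepsilon_0$, $-\varepsilon_0-\varepsilon_1$ and $\varepsilon_1$ at $n=m,m+1,m+2$ respectively, and vanishes elsewhere. Writing $O_k$ for the indicator function of the orbit $\{k,r(k),r(r(k)),\dots\}$, we get

$$f=\varepsilon_0(O_m-O_{m+1})+\varepsilon_1(O_{m+2}-O_{m+1}).$$

Since $r$ is injective, the orbits of $k$ and $k+1$ are disjoint unless $r(k)=k+1$. That happens exactly when $\tau_{k+1}$ is monotone, and the two orbits then differ only in $k$.

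Let $\Omega$ be the event that $\varepsilon_0+\varepsilon_1>0$ and $\tau_{m+2}$ is not monotone. If $\varepsilon_0\ne\varepsilon_1$, then $\tau_{m+1}$ is not monotone. If $\varepsilon_0=\varepsilon_1=1$, it is monotone. It follows that on $\Omega$ the support of $f$ consists of two disjoint orbits and at most one further point. Off $\Omega$, it has at most two points.

It remains to count the points of an orbit up to $N$. Considering disjoint blocks of length $k$ gives

$$\Pr\big(r(k)>2^{k^2}\big)\le(1-1/k!)^{\lfloor2^{k^2}/k\rfloor-1}.$$

If $r(k)=k+t$, then for each $1\le i<k$ the comparisons $\xi_i<\xi_{i+1}$ and $\xi_{i+t}<\xi_{i+t+1}$ have the same outcome. Each such agreement has probability at most $1/2$. Each index set $\{i,i+1,i+t,i+t+1\}$ meets at most eight others, so at least $(k-1)/9$ of these sets are pairwise disjoint. A union bound over $t$ gives

$$\Pr\big(r(k)<2^{k/10}\big)\le2^{k/10-(k-1)/9}.$$

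Both bounds decay at least exponentially. Hence there is a random integer $k_0\ge\max(100,m+2)$ of finite mean such that $2^{k/10}\le r(k)\le2^{k^2}$ for all $k\ge k_0$. For these $k$,

$$r(k)/100\ge2^{k/100}\qquad\text{and}\qquad r(k)^3\le2^{k^3}.$$

The orbits of $m$, $m+1$ and $m+2$ each have fewer than $k_0$ points below $k_0$. The first point $\ge k_0$ of each is at most $r(k_0)\le2^{k_0^2}$. Comparing with the iterates of $x\mapsto2^x$, the two displayed inequalities show that each orbit has $\log^*N+O(k_0)$ points up to $N$.

Taking expectations proves part 1 with $c_\sigma=2\Pr(\Omega)>0$. If $\sigma$ is not monotone, then $\varepsilon_0\varepsilon_1=0$ and $\Pr(\Omega)=2/m!$. ∎

### 5.2. The quasi-consecutive Möbius function is unbounded

In this poset an occurrence consists of one entry, its *head*, and a later block of adjacent entries, its *tail*. For each $m\ge3$ and $\sigma=12\cdots m$, we construct $\tau$ with $\mu(\sigma,\tau)=m-1$.

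For $1\le g\le m-1$, choose an increasing sequence $C_g$ of $m$ nonzero reals of absolute value less than $1/4$, exactly $g$ of them negative. Make every entry of $C_{g+1}$ smaller in absolute value than every entry of $C_g$. Obtain $B_g$ by adding $1$ to each entry of $C_g$, and write $B_1=(\beta_1,\dots,\beta_m)$.

Choose a sequence $E=(e_1,\dots,e_m)$ of new reals with

$$e_1=-1,\qquad\beta_{i-1}<e_i<\beta_i\quad(2\le i\le m),\qquad e_2<1.$$

Let $\tau$ be the pattern of the sequence

$$1,\ 0,\ B_1,\dots,B_{m-1},\ C_1,\dots,C_{m-1},\ E,$$

with positions numbered $1,\dots,n$.

For $A\subseteq Z=\{1,2,n\}$, let $\tau^A$ be $\tau$ with the positions in $A$ deleted. Then $\lambda\le\tau^A$ exactly when $\lambda$ has an occurrence in $\tau$ avoiding $A$. Put

$$c(\lambda)=\sum_{A\subseteq Z}(-1)^{|A|}\,\mathbf 1[\lambda\le\tau^A].$$

Since $\tau^A\ne\sigma$, we have $\sum_{\lambda\le\tau^A}\mu(\sigma,\lambda)=0$ for each $A$. Taking the alternating sum and using $c(\tau)=1$ gives

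$$\mu(\sigma,\tau)=-\sum_{\sigma\le\lambda<\tau}c(\lambda)\mu(\sigma,\lambda).\tag{5}$$

Note that $c(\lambda)=0$ if some occurrence of $\lambda$ avoids $Z$, or if some position of $Z$ is used by no occurrence.

For $0\le g\le m$, let $\lambda_g$ be the permutation with an increasing tail of length $m$ and a head exceeding exactly $g$ tail entries. We evaluate $c(\lambda)$ for $\sigma\le\lambda<\tau$ in three cases.

*Case 1: $\lambda\in\{\sigma,\lambda_0,\lambda_m\}$.* The respective occurrences $B_1$, $(\beta_1,B_2)$ and $(\beta_1,C_1)$ avoid $Z$. So $c(\lambda)=0$.

*Case 2: $\lambda=\lambda_g$ with $0<g<m$.* The increasing windows of length $m$ are the $B_j$, the $C_j$, $E$, and the window starting at position 2. The head must lie between the extreme values of the tail. Therefore:

- a tail $B_j$, or the tail starting at position 2, has its head at position 1;
- a tail $C_j$ has its head at position 2;
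- the tail $E$ uses position $n$.

So every occurrence meets $Z$. The occurrences $(1,B_g)$, $(0,C_g)$ and $(\beta_g,E)$ meet $Z$ exactly in $\{1\}$, $\{2\}$ and $\{n\}$. Hence $c(\lambda_g)=1-3+3=1$.

*Case 3: any other $\lambda$.* If no occurrence uses position $n$, then $c(\lambda)=0$. Otherwise $|\lambda|\ge m+2$, and the last $m+1$ entries of its tail have the same pattern as the last $m+1$ entries of $\tau$, namely $\lambda_1$.

By the list in Case 2, the only occurrence of $\lambda_1$ in adjacent positions that avoids position 1 is the final one. Thus all occurrences of $\lambda$ have the same tail. This tail contains $E$, and it avoids position 2 because $\lambda\ne\tau$. Since $0<e_2<1$, positions 1 and 2 cannot both serve as heads. One of them is therefore unused, and $c(\lambda)=0$.

Each $\lambda_g$ covers $\sigma$, so (5) gives $\mu(\sigma,\tau)=m-1$. ∎

### 5.3. The isomorphism question

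In factor order, two distinct words $x,y$ have at most two common upper covers. Indeed, such a cover has prefix $x$ and suffix $y$, or the reverse, and either choice determines it. But the consecutive pattern interval $[1,24351]$ contains $132$, $213$ and $231$, each covering both $12$ and $21$. So it is isomorphic to no factor order interval.

Conversely, take distinct letters $a,b_1,\dots,b_6$. The factor order interval

$$[a,\ ab_1ab_2\cdots ab_6a]$$

has rank 12 and has 12 atoms. Suppose it is isomorphic to a consecutive pattern interval $[\sigma,\tau]$, and put $m=|\sigma|$.

The twelve windows of length $m+1$ in $\tau$ must then have distinct patterns, all containing $\sigma$. In particular $m\ge3$, and $T=T(\sigma,\tau)$ meets every pair $\{t,t+1\}$ with $0\le t\le11$. Hence $|T|\ge6$, and successive elements of $T$ differ by 1 or 2.

If $t,t+1\in T$, the window of length $m+1$ at offset $t$ is monotone, in the direction of $\sigma$. This can happen for at most one $t$.

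If $t,t+2\in T$, then $\sigma$ determines all comparisons in that window except those between its last entry and its first two entries. This leaves at most three patterns, so it can happen for at most three values of $t$.

Thus $T$ has at most four successive pairs, contradicting $|T|\ge6$. ∎
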